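# Hamiltonian K-area of uniruled symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savelyev proved that a Hamiltonian connection on the projectivization of a vector bundle E over ℂPⁿ has curvature at least 1, provided c₁(E) = 0, some Chern class is nonzero, and rank E ≥ n. We remove the rank hypothesis. More generally, we prove a sharp curvature bound over every uniruled symplectic manifold, for Hamiltonian fibrations with integer spherical periods, arbitrary closed fibre and no restriction on the structure group. We also extend his theorem on jumping lines and answer his question about metrics of prescribed volume.

## 1. Introduction

Cohomology has real coefficients. On compact spaces that are not manifolds it means Čech cohomology. Lines in ℂPⁿ have area 1.

### 1.1. Definitions

A *Hamiltonian fibration* (P,Ω) over X is a smooth fibre bundle π: P → X with closed connected fibre M of dimension 2m ≥ 0, together with a closed 2-form Ω on P that is nondegenerate on the fibres. We call it *integral* if Ω has integer integral over every smooth map S² → P.

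The Ω-orthogonal complement of the vertical bundle $T^v$ is a connection. Its curvature, and the norm of the curvature for a metric g on X, are
$$R(\xi,\eta)=-\Omega(\xi^h,\eta^h)\in C^\infty(P_x),\qquad \|R\|_g=\sup_{\xi,\eta\ \text{orthonormal}}\ \max_{P_x}|R(\xi,\eta)|.$$
Here $\xi^h$ is the horizontal lift. The characteristic classes (compare [Re]) are
$$\kappa_i=\pi_*[\Omega]^{m+i}\in H^{2i}(X),\qquad i\ge1 .$$
For closed oriented X, the fibration is *essential* if some product of the κᵢ has nonzero integral over X.

Two examples have P = ℙ(E), the bundle of lines in a complex vector bundle E.

* A unitary connection on E with curvature F induces a connection on 𝒪(1). Let Ω be its Chern form. Then $\|R\|=\|F\|_{\rm op}/2\pi$.
* If c₁(E) = 0, let Ω be the coupling form of any Hamiltonian connection on ℙ(E). Then ‖R‖ is the norm used in [Sa]. The classes [Ω] and c₁(𝒪(1)) coincide, because they agree on the fibre and their (m+1)-st powers both have zero fibre integral.

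In both cases (P,Ω) is integral and $1+\sum\kappa_i=c(E)^{-1}$. So "essential" means that some Chern number of E is nonzero.

Let $K_{\rm Ham}(X,g)$ be the supremum of $1/\|R\|_g$ over all essential integral Hamiltonian fibrations, with all possible fibres. Restricting to unitary connections gives Gromov's K-area $K_U(X,g)$, up to normalization. For a symplectic manifold, $K_{\rm Ham}(X,\omega)$ and $K_U(X,\omega)$ are the suprema over the metrics $g_j=\omega(\cdot,j\cdot)$ with j compatible with ω. Without integrality no bound is possible, since Ω could be rescaled.

### 1.2. Previous results

Gromov [Gr] used rational curves to prove $K_U(\mathbb{CP}^n,\omega)\le 1$. Polterovich [Po] introduced the Hamiltonian problem and treated projective bundles detected by c₁. Entov [En] developed the theory over surfaces. The best bound I know over ℂPⁿ in terms of higher characteristic classes is the following.

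**Theorem (Savelyev [Sa]).** *Let E → ℂPⁿ have rank at least n, c₁(E) = 0, and some nonzero Chern class cᵢ(E), i ≥ 2. Then every Hamiltonian connection on ℙ(E) has $\|R\|_{g_j}\ge1$ for every compatible j.*

The rank condition comes from a computation of quantum characteristic classes of ΩSU(r) in the stable range. Chow [Ch] later studied these classes for coadjoint orbits of compact groups G, with applications to the Hofer min–max problem for classes coming from ΩG. Both works use a homogeneous fibre and a compact structure group. Bai, Pomerleano and Xu [BPX] study Hamiltonian fibrations over rationally connected bases, but their results concern cohomological splitting rather than curvature.

### 1.3. New results

Let (X²ⁿ,ω) be closed and connected, and let pt ∈ H²ⁿ(X) be the point class. A nonzero class A ∈ H₂(X;ℤ) is *uniruling* if some genus zero Gromov–Witten invariant $\langle \mathrm{pt},\alpha_2,\dots,\alpha_k\rangle_A$ is nonzero. It is *connecting* if some invariant $\langle \mathrm{pt},\mathrm{pt},\alpha_3,\dots,\alpha_k\rangle_A$ is nonzero.

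**Theorem A.** *Let (P,Ω) be any integral Hamiltonian fibration over (X,ω). Suppose that either*

1. *A is uniruling and (P,Ω) is essential, or*
2. *A is connecting and some κᵢ is nonzero.*

*Then $\|R\|_{g_j}\ge 1/\omega(A)$ for every compatible j. In particular, every uniruled symplectic manifold has finite Hamiltonian K-area.*

The class of a line in ℂPⁿ is connecting, which gives the following.

**Corollary B.** *Every integral Hamiltonian fibration over ℂPⁿ with some κᵢ ≠ 0 has $\|R\|_{g_j}\ge1$. In particular, Savelyev's theorem holds in every rank.*

The jumping line theorem of [Sa] extends to all ranks and all monotone fibres.

**Theorem C.** *Let (P,Ω) → ℂPⁿ be a Hamiltonian fibration with $c_1(T^v)=\lambda[\Omega]$, λ > 0, and some κᵢ ≠ 0. Let j be ω-tame. Let J be an almost complex structure on P that makes π holomorphic and is tamed by Ω on the fibres. Then through every point of ℂPⁿ there is a j-holomorphic line having a J-holomorphic lift σ with ∫σ\*Ω < 0.*

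The bounds are sharp. Write $c_G$ for the Gromov width.

**Theorem D.**

*(a) If A is uniruling, then*
$$c_G(X,\omega)\le K_U(X,\omega)\le K_{\rm Ham}(X,\omega)\le\omega(A).$$
*If moreover [ω] is integral and ω(A) = 1, then $K_{\rm Ham}(X,\omega)=1$.*

*(b) The unit round sphere S²ⁿ has $K_{\rm Ham}=4\pi$.*

*(c) Let E → ℂPⁿ have c₁(E) = 0 and c(E) ≠ 1. For all large k, the infimum of $\|R\|_{g_j}$ over compatible j and Hamiltonian connections on ℙ(E ⊕ ℂᵏ) equals 1 and is attained.*

Savelyev asked for a metric on ℂPⁿ that has the standard volume but violates the bound ‖R‖ ≥ 1. In fact the volume gives no bound at all.

**Theorem E.** *Let X be a closed connected oriented manifold of dimension 2n ≥ 4, and let v, ε > 0. There are a metric g of volume v and a bundle E of rank at least n, with c₁(E) = 0 and cₙ(E) ≠ 0, carrying a unitary connection with $\|R\|_g<\varepsilon$.*

Normalizing the curvature to have mean zero, as in [Sa], at most doubles its norm.

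### 1.4. Method

The model is the classical proof that a holomorphic bundle which is trivial on all lines through a point is trivial [OSS, §I.3]. As in [Gr], we sweep out the base by rational curves. As in [Po], small curvature rules out holomorphic sections of negative area.

The new step is to use the sections of area *zero*. They form a compact space, and by the invertibility of the Seidel element they cover the fibration with nonzero degree. The class [Ω] descends to this space. Hence the κᵢ have the same pullback under any two evaluation maps. No quantum characteristic class has to be computed.

## 2. Results used

We use Gromov compactness and standard Fredholm theory for holomorphic curves [MS], together with the following facts.

### 2.1. The Seidel element

Let (P,Ω) be a Hamiltonian fibration over an oriented 2-sphere. Let $\bar P$ be the same fibration with the base orientation reversed. For a section class σ, write Ω(σ) and c(σ) for its pairings with [Ω] and $c_1(T^v)$.

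Evaluating stable holomorphic sections of class σ at a fixed point of the sphere defines a Gromov–Witten class $a_\sigma\in H_{2m+2c(\sigma)}(M;\mathbb Q)$. It is independent of the point and of the almost complex structure. It vanishes if there are no such stable sections. It is the ordinary evaluation class if all of them are smooth and regular.

Put $\mathcal S(P)=\sum_\sigma a_\sigma t^{\Omega(\sigma)}$, an element of the quantum homology of M over the Novikov field in t. The quantum product is the intersection product plus terms with positive powers of t. Then
$$\mathcal S(P)*\mathcal S(\bar P)=[M].\tag{1}$$
This is due to Seidel [Se] and Lalonde–McDuff–Polterovich [LMP] for monotone M, and to McDuff [Mc, §§1.2, 2.1] for all closed M. It is usually stated for the coupling class. Using [Ω] instead multiplies the two factors by opposite powers of t.

Define δ(P) ∈ ℚ by
$$\sum_{\Omega(\sigma)=c(\sigma)=0}a_\sigma=\delta(P)\,[M].$$

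**Lemma 1.** *Suppose that P has $a_\sigma=0$ whenever Ω(σ) < 0. Suppose also that either (i) $\bar P$ has the same property, or (ii) $c_1(T^v)=\lambda[\Omega]$ with λ > 0. Then δ(P) ≠ 0.*

*Proof.* (i) Neither factor in (1) contains negative powers of t. So the intersection product of their constant terms is [M]. Its top-degree part gives $\delta(P)\delta(\bar P)=1$.

(ii) If Ω(σ) > 0 then c(σ) > 0, so $a_\sigma=0$ for degree reasons. If Ω(σ) = 0 then c(σ) = 0. Hence $\mathcal S(P)=\delta(P)[M]$, and this is nonzero by (1). ∎

### 2.2. Embedded rational curves

Let $\mathcal H_0\subset\overline M_{0,0}(\mathbb P^N,d)$ be the open set of stable maps that are closed embeddings. Let $\mathcal H$ be its preimage in $\overline M_{0,2}(\mathbb P^N,d)$. Both are complex manifolds. They are stratified by dual graph into finitely many complex submanifolds, and the open stratum consists of irreducible curves [FP].

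A point h ∈ ℋ gives a nodal genus zero curve $C_h\subset\mathbb P^N$ and points $z_1(h),z_2(h)\in C_h$ that depend holomorphically on h. The integration current $[C_h]$ is continuous in h. We write j₀ for the complex structure of $\mathbb P^N$.

### 2.3. Stable maps to X

Gromov–Witten invariants are obtained by applying a linear functional, the virtual class, to $\prod \mathrm{ev}_l^*\alpha_l\in H^*(\overline{\mathcal M}_{0,k}(X,A;j))$. They are independent of j and satisfy the divisor axiom [HS, Hi].

We also use the following part of the construction of Abouzaid, McLean and Smith [AMS, Proposition 6.1 and Lemma 6.4]; see also [HS, §2.1]. For an integer e, let $\mathcal F\subset\overline M_{0,0}(\mathbb P^e,e)$ be the smooth variety of stable maps not contained in a hyperplane. Let 𝒰 → ℱ be its universal curve and G = U(e+1). Given A and j, for suitable e there are

* a compact Hausdorff G-space Z₀ with finite stabilizers,
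* a continuous equivariant map Z₀ → ℱ, and
* a continuous invariant map $Z_0\times_{\mathcal F}\mathcal U\to X$ that is a stable j-holomorphic map on each curve,

which induce a homeomorphism $Z_0/G\cong\overline{\mathcal M}_{0,0}(X,A;j)$.

Marked points are added by base change. If $\mathcal F_2\subset\overline M_{0,2}(\mathbb P^e,e)$ is the preimage of ℱ and $Z=Z_0\times_{\mathcal F}\mathcal F_2$, then $Z/G\cong\overline{\mathcal M}_{0,2}(X,A;j)$.

## 3. Families without negative sections

In this section B is a closed connected oriented manifold. We are given a smooth map $B\to\mathcal H_0$, $b\mapsto C_b$, and smooth maps $z_1,z_2:B\to\mathbb P^N$ with $z_l(b)\in C_b$. We assume that B is a finite disjoint union of submanifolds, called strata, such that:

* one stratum B° is open, and $C_b$ is smooth for b ∈ B°;
* every other stratum has codimension at least 2, and the dual graph of $C_b$ is constant along it.

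Let U be an open neighbourhood of $\mathcal C=\{(b,z):z\in C_b\}$ in $B\times\mathbb P^N$. Let (P,Ω) be a Hamiltonian fibration over U. Write $P_b\to U_b\subset\mathbb P^N$ for its slice at b, and put $s_l(b)=(b,z_l(b))$.

A *fibred structure* J is a smooth family of almost complex structures $J_b$ on $P_b$ that make $P_b\to U_b$ holomorphic and are tamed by Ω on the fibres. If Σ is a connected union of components of $C_b$, a *holomorphic section* over Σ is a continuous section that is $J_b$-holomorphic on each component. We call J *nonnegative* if Ω(σ) ≥ 0 for every holomorphic section σ over every component of every $C_b$.

**Proposition 2.** *Suppose that there is a nonnegative fibred structure, and that $\delta(P|_{C_b})\neq0$ for b ∈ B°. Then $s_1^*\kappa_i=s_2^*\kappa_i$ for all i.*

We begin with compactness.

**Lemma 3.** *Let J be nonnegative, and let fibred structures $J^\nu$ converge to J in $C^\infty_{\rm loc}$. Let $\sigma_\nu$ be $J^\nu$-holomorphic sections over $\Sigma_\nu\subset C_{b_\nu}$ with $\Omega(\sigma_\nu)\le0$. After passing to a subsequence, $b_\nu\to b$ and $\Omega(\sigma_\nu)=0$. Moreover, $\sigma_\nu$ Gromov converges to a stable map whose nonconstant components form a J-holomorphic section over a subcurve of $C_b$ of the same degree as $\Sigma_\nu$.*

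*Proof.* We may assume $b_\nu\to b$. Choose a compact neighbourhood K of $C_b$ and a ball B′ around b with B′ × K ⊂ U. Identify $P|_{B'\times K}$ smoothly with $B'\times P_b|_K$, as bundles over B′ × K. The $\sigma_\nu$ become curves in $P_b|_K$, and the classes [Ω] and $c_1(T^v)$ do not depend on the point of B′.

For large T, the form $\Omega+T\pi^*\omega_{FS}$ tames $J_b$ on $P_b|_K$. It therefore tames $J^\nu_{b_\nu}$ for large ν. The areas of the $\sigma_\nu$ are at most Td, and the curves stay away from the boundary. A subsequence thus converges to a stable map $\sigma_\infty$, and eventually $\Omega(\sigma_\infty)=\Omega(\sigma_\nu)\le0$.

The currents $[\Sigma_\nu]$ are bounded above by $[C_{b_\nu}]$, which converge to $[C_b]$. Hence $\pi_*[\sigma_\infty]\le[C_b]$. So every nonconstant component of $\sigma_\infty$ either lies in a fibre or is a section over a component of $C_b$, and no component of $C_b$ occurs twice.

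Components of the first kind have Ω > 0, and those of the second kind have Ω ≥ 0. There are therefore none of the first kind, and $\Omega(\sigma_\infty)=0$.

Finally, the image of $\sigma_\infty$ is connected and the dual graph of $C_b$ is a tree. So the sections agree at all nodes of the subcurve that they cover. ∎

*Proof of Proposition 2.*

**Step 1: a compact space.** By Lemma 3, every fibred structure sufficiently $C^\infty$-close to a nonnegative one is nonnegative. For nonnegative J put
$$Q=\{(b,\sigma):\ \sigma\text{ a holomorphic section over }C_b,\ \ \Omega(\sigma)=c(\sigma)=0\}.$$
Metrize Q by the Hausdorff distance between the images of the sections in P. By Lemma 3, Q is compact.

Over a stratum, this topology is that of $C^\infty$ convergence on each component. Indeed, a blow-up of derivatives would produce a bubble in a fibre, which Lemma 3 excludes. By nonnegativity, each component of an element of Q has Ω = 0.

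**Step 2: transversality.** Perturb J to J + η∘dπ. Here η is a section over P of the bundle of antilinear maps $T\mathbb P^N\to T^v$, supported in a fixed compact neighbourhood of $P|_{\mathcal C}$. The result is again a fibred structure. The equation for sections becomes
$$\bar\partial_J\sigma+\tfrac12\eta(\sigma)\circ j_0=0 .$$

For fixed b, its linearization acts on vertical vector fields that match at the nodes. If $C_b$ has k components, it has k − 1 nodes, so the index is
$$2mk+2c(\sigma)-2m(k-1)=2m.$$

Sections are embedded. Varying η therefore produces every smooth $\sigma^*T^v$-valued (0,1)-form supported away from the nodes. These forms are dense in $L^p$, so the universal linearized operator is onto.

By Sard–Smale, for a generic small η the part of Q over each stratum $B_\tau$ is a transversely cut out manifold of dimension $\dim B_\tau+2m$. Fix such an η, small enough to preserve nonnegativity.

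**Step 3: a fundamental class.** Put D = dim B + 2m. The part Q° over B° is a D-manifold. It is oriented by the orientation of B and the canonical orientations of Cauchy–Riemann operators.

The compact metric space Q ∖ Q° is a countable union of compact subsets of manifolds of dimension at most D − 2. By the countable sum theorem, its covering dimension is at most D − 2. Its cohomology therefore vanishes in degrees D − 1 and D. Thus $H^D_c(Q^\circ)\to H^D(Q)$ is an isomorphism, and integration over Q° defines
$$\textstyle\int_Q:H^D(Q)\to\mathbb R .$$

**Step 4: the degree of evaluation.** Let $P^{(l)}=s_l^*P$, a closed connected oriented D-manifold. Define $\mathrm{ev}_l:Q\to P^{(l)}$ by $(b,\sigma)\mapsto\sigma(z_l(b))$. Over B° this map is smooth and proper.

Choose a regular value b of Q° → B°. The sections in the fibre $Q_b$ are then regular. By nonnegativity, every stable section over $C_b$ with Ω = c = 0 is smooth, and so belongs to $Q_b$. Hence evaluation $Q_b\to M$ has degree $\delta=\delta(P|_{C_b})$, at either marked point.

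The top class of $P^{(l)}$ is represented by a form supported near a regular value of $\mathrm{ev}_l$ lying over b. It follows that
$$\int_Q \mathrm{ev}_l^*\theta=\delta\int_{P^{(l)}}\theta\qquad\text{for }\theta\in H^D(P^{(l)}),\ l=1,2.\tag{2}$$

**Step 5: descent of [Ω].** Let $\mathcal C_Q=\{(b,\sigma,z):(b,\sigma)\in Q,\ z\in C_b\}$. It has a projection p to Q and a continuous evaluation map ev to P.

The map p is proper, and its fibres are connected with H¹ = 0. Proper base change gives $p_*\mathbb R=\mathbb R$ and $R^1p_*\mathbb R=0$. The Leray spectral sequence then gives an exact sequence
$$H^2(Q)\xrightarrow{p^*}H^2(\mathcal C_Q)\to H^0(Q;R^2p_*\mathbb R).$$

By Step 1, the class ev\*[Ω] vanishes on every fibre of p. So it equals p\*u for some u ∈ H²(Q). Pulling back by the two sections of p gives
$$\mathrm{ev}_1^*[\Omega]=u=\mathrm{ev}_2^*[\Omega].$$

Let $\beta\in H^{\dim B-2i}(B)$, and denote its pullbacks also by β. By (2),
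$$\delta\int_B\beta\, s_l^*\kappa_i=\delta\int_{P^{(l)}}\beta\,[\Omega]^{m+i}=\int_Q\beta\,u^{m+i}.$$
The right side does not depend on l, and δ ≠ 0. Poincaré duality on B finishes the proof. ∎

## 4. Small curvature

We now pass to families with an arbitrary compact parameter space.

**Proposition 4.** *Let (P,Ω) be an integral Hamiltonian fibration over a closed Riemannian manifold (X,g). Let Y be a compact Hausdorff space, and let*
$$h:Y\to\mathcal H,\qquad F:\{(y,z):z\in C_{h(y)}\}\to X$$
*be continuous. Suppose that each $F_y$ is smooth on the components of $C_{h(y)}$, with energy $\frac12\int|dF_y|^2\le a$. Put $e_l(y)=F_y(z_l(h(y)))$. If $a\|R\|_g<1$, then $e_1^*\kappa_i=e_2^*\kappa_i$ for all i.*

*Proof.*

**Step 1: replacing Y by a manifold.** Choose ε > 0 with (1+ε)(a+ε)‖R‖ < 1. Embed X isometrically in some $\mathbb R^L$. Let 𝒩 be its open r-neighbourhood, with r so small that the nearest point map ρ: 𝒩 → X is smooth and $\|d\rho\|_{\rm op}^2\le1+\varepsilon$.

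For smooth $\varphi:\mathbb P^N\to\mathbb R^L$ put $\mathcal E_h(\varphi)=\frac12\int_{C_h}|d(\varphi|_{C_h})|^2$. This is a nonnegative quadratic form in φ, and hence is convex. It is continuous in h, because it is the integral over $C_h$ of a smooth 2-form determined by φ.

Extend each $F_y$ to a smooth map $\varphi_y:\mathbb P^N\to\mathbb R^L$. This is possible because near a node the curve is a union of two coordinate axes, where we can use $F_y(x_1,0)+F_y(0,x_2)-F_y(0,0)$. The points y′ satisfying
$$\mathcal E_{h(y')}(\varphi_y)<a+\varepsilon,\qquad \max_{C_{h(y')}}|\varphi_y-F_{y'}|<r$$
form an open neighbourhood of y.

Choose a finite subcover, indexed by $y_1,\dots,y_k$, and a subordinate partition of unity $\mu:Y\to\mathbb R^k$. For t ∈ ℝᵏ put $\varphi^t=\sum t_\alpha\varphi_{y_\alpha}$. The set
$$W=\{(h,t)\in\mathcal H\times\mathbb R^k:\ \varphi^t(C_h)\subset\mathcal N,\ \ \mathcal E_h(\varphi^t)<a+\varepsilon\}$$
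is open. By convexity, ψ = (h,μ) maps Y into W.

Define $\tilde e_l:W\to X$ by $\tilde e_l(h,t)=\rho\,\varphi^t(z_l(h))$. A straight-line homotopy followed by ρ shows that $\tilde e_l\circ\psi\simeq e_l$. It therefore suffices to prove $\tilde e_1^*\kappa_i=\tilde e_2^*\kappa_i$ on W.

By Thom's theorem, it is enough to check this after pulling back by smooth maps B → W from closed connected oriented manifolds. We may take B → ℋ transverse to the strata. We are then in the setting of §3, with
$$U=\{(b,z):\varphi^{t(b)}(z)\in\mathcal N\},\qquad f(b,z)=\rho\,\varphi^{t(b)}(z),$$
and the fibration f\*P. Since area is at most energy,
$$\|R\|\cdot\operatorname{Area}(f|_{C_b})<1\qquad\text{for all }b.\tag{3}$$

**Step 2: checking the hypotheses of Proposition 2.** Define a fibred structure by taking an Ω-compatible complex structure on $T^v$ and the lift of j₀ on the horizontal distribution. Let σ be a holomorphic section over a component of $C_b$. If w is the vertical part of dσ(v), then
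$$\sigma^*\Omega(v,j_0v)=\Omega(w,Jw)-R(df\,v,df\,j_0v)\ \ge\ -\|R\|\,|df\,v\wedge df\,j_0v|.\tag{4}$$
By (3), Ω(σ) > −1. By integrality, Ω(σ) ≥ 0. So the structure is nonnegative.

Bubbles in fibres have positive Ω-area. Hence for b ∈ B° the fibration $f^*P|_{C_b}$ has no stable sections with Ω < 0. The same argument with −j₀ in place of j₀ applies to the reversed fibration. Lemma 1(i) gives δ ≠ 0, and Proposition 2 applies. ∎

## 5. Proofs of Theorems A and C

### Proof of Theorem A

Assume that $\omega(A)\|R\|_{g_j}<1$. We claim that
$$\mathrm{ev}_1^*\kappa_i=\mathrm{ev}_2^*\kappa_i\quad\text{on }\overline{\mathcal M}_{0,k}(X,A;j),\qquad k\ge2.\tag{5}$$
By forgetting marked points, it suffices to treat k = 2.

Take Z and G from §2.3. Let V be a compact 2n-connected manifold with a free G-action, for example a Stiefel manifold. Put Y = (Z × V)/G. The fibres of Y → Z/G are quotients of V by finite groups, so their reduced real cohomology vanishes in degrees at most 2n. By the Vietoris–Begle theorem, $H^{2i}(Z/G)\to H^{2i}(Y)$ is injective for i ≤ n.

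On the universal curve 𝒰, let ℒ be the relative dualizing sheaf tensored with 𝒪(3). By stability, ℒ has positive degree on every component of every fibre. In genus zero this implies that ℒ is fibrewise very ample with H¹ = 0. So 𝒰 embeds equivariantly in ℙ(𝒱), where 𝒱 is the G-vector bundle over ℱ with fibres $H^0(C,\mathcal L)^*$.

The pullback of 𝒱 to Z × V descends to the compact space Y. There it embeds in a trivial bundle $Y\times\mathbb C^{N+1}$. This gives a continuous map h: Y → ℋ. The stable maps give a map F as in Proposition 4, and each $F_y$ has energy ω(A). Proposition 4 now proves (5).

In case 1, let κ ∈ H²ⁿ(X) be a product of the κᵢ. By the divisor axiom and (5),
$$\omega(A)\langle\kappa,\alpha_2,\dots\rangle_A=\langle\kappa,[\omega],\alpha_2,\dots\rangle_A=\langle1,\kappa\,[\omega],\alpha_2,\dots\rangle_A=0,$$
because κ[ω] = 0 for degree reasons. Since $\kappa=(\int_X\kappa)\,\mathrm{pt}$, we get $\int_X\kappa=0$. This contradicts essentiality.

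In case 2, choose β with βκᵢ = pt. By (5),
$$\langle \mathrm{pt},\mathrm{pt},\alpha_3,\dots\rangle_A=\langle\beta,\kappa_i\,\mathrm{pt},\alpha_3,\dots\rangle_A=0,$$
which is again a contradiction. ∎

### Proof of Theorem C

First assume that j is regular for the class of a line, and that the given point x is a regular value of evaluation at 0 ∈ ℙ¹. Let 𝒲 be the manifold of j-holomorphic maps w: ℙ¹ → ℂPⁿ of degree one with w(0) = x. Let Γ ⊂ PGL₂(ℂ) be the stabilizer of 0.

Lines have minimal area, so $B=\mathcal W\times_\Gamma\mathbb P^1$ is a closed oriented 2n-manifold. The map $e_2[w,z]=w(z)$ has degree ⟨pt,pt⟩ = 1.

Over B lies the ℙ¹-bundle $\mathcal C=\mathcal W\times_\Gamma(\mathbb P^1\times\mathbb P^1)$. It has the sections [w,z,0] and [w,z,z], and the map f[w,z,z′] = w(z′). Composing the sections with f gives the constant map x and the map e₂.

Since Γ lifts to GL₂(ℂ), the bundle 𝒞 is the projectivization of a vector bundle. It therefore embeds in $B\times\mathbb P^N$ as a family of lines. Extend f to a tubular neighbourhood U. On each component of B we are now in the setting of §3, with a single stratum.

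Choose a J-invariant complement H to $T^v$ in TP. Give f\*P the fibred structure that equals J vertically and lifts j₀ along the pullback of H. Since f is holomorphic on each $C_b$, the holomorphic sections over $C_b$ are exactly the J-holomorphic lifts of the corresponding line.

Suppose that no such lift has Ω < 0. Then Lemma 1(ii) and Proposition 2 give $e_2^*\kappa_i=0$ for all i. A map of degree one is injective on cohomology, so all κᵢ vanish. This is a contradiction.

For general (j,x), choose regular pairs $(j_\nu,x_\nu)\to(j,x)$. Let $J_\nu$ equal J on $T^v$ and lift $j_\nu$ on H, so that $J_\nu\to J$. We obtain lifts $\sigma_\nu$ of lines through $x_\nu$ with $\Omega(\sigma_\nu)<0$. Their areas for a taming form Ω + Tπ\*ω are less than T.

A subsequence converges to a stable J-holomorphic map with Ω < 0. Exactly one of its components has nonconstant projection, and that projection is a line through x. The other components lie in fibres and have Ω ≥ 0. So the distinguished component has Ω < 0. ∎

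Theorem C and inequality (4) give a second proof of Savelyev's bound in every rank. That proof uses no virtual techniques.

## 6. Proof of Theorem D

The half-spinor bundle 𝕊⁺ on the unit sphere S²ⁿ has $\int\mathrm{ch}_n=\pm1$. On an orthonormal pair ξ, η its curvature is Clifford multiplication by ±½ξ·η. Hence ‖R‖ = 1/4π. Pulling back this bundle is the standard way of bounding K-area from below [Gr].

**(a)** The last inequality is Theorem A, and the middle one holds by definition.

For the first, let $\pi r_0^2<c_G(X,\omega)$. Choose j standard on a symplectically embedded closed ball of radius r₀. Map the interior of the ball to S²ⁿ by the Lambert projection
$$ry\mapsto(y\sin\theta,\cos\theta),\qquad |y|=1,\quad r=r_0\sin(\theta/2).$$
Its singular values are $2/(r_0\cos\frac\theta2)$, once, and $2\cos\frac\theta2/r_0$, with multiplicity 2n − 1. It therefore multiplies areas by at most $4/r_0^2$.

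Compose it with a smooth (1+ε)-Lipschitz self-map of S²ⁿ that has degree one and is constant near the south pole. The composite extends by a constant to a map X → S²ⁿ of degree ±1. The pullback of 𝕊⁺ is essential and has $\|R\|\le(1+\varepsilon)^2/\pi r_0^2$. This proves $c_G\le K_U$.

If [ω] is integral, a line bundle with Chern form ω is essential and has ‖R‖ = 1. This proves the final assertion.

**(b)** The bundle 𝕊⁺ gives $K_{\rm Ham}\ge4\pi$.

For the reverse inequality, let Y be the set of pairs (ℓ,z), where ℓ ⊂ ℙⁿ is a line through 0 ∈ ℂⁿ and z ∈ ℓ. Mark the points 0 and z. Let F be induced by the stereographic map ℙⁿ → ℂⁿ ∪ {∞} = S²ⁿ. It maps each ℓ conformally onto a great 2-sphere, so the energy is 4π.

Here e₁ is constant and e₂ has degree ±1. By Proposition 4, the inequality 4π‖R‖ < 1 forces all κᵢ to vanish.

**(c)** The lower bound is Corollary B. For the upper bound, use the Fubini–Study metric and the quotient bundle $\mathcal Q=\mathbb C^{n+1}/\mathcal O(-1)$ with its invariant connection.

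Identify tangent vectors with vectors of 𝒬. Up to scale, the curvature of 𝒬 is then ξη\* − ηξ\*. With our normalization, on an orthonormal pair
$$\tfrac{\sqrt{-1}}{2\pi}F_{\mathcal Q}(\xi,\eta)=\tfrac12(vw^*+wv^*),$$
where v and w are unit vectors with real inner product s = ω(ξ,η).

This operator has at most two nonzero eigenvalues, (s+1)/2 and (s−1)/2. Its eigenvalues on $\Lambda^p\mathcal Q$ therefore lie in {0, s, (s±1)/2}, which is contained in [−1,1]. So every direct sum of bundles $\Lambda^p\mathcal Q$ and their duals has ‖R‖ ≤ 1.

These sums represent every stable class. Indeed,
$$\Lambda^p\mathbb C^{n+1}\cong\Lambda^p\mathcal Q\oplus\big(\mathcal O(-1)\otimes\Lambda^{p-1}\mathcal Q\big),\qquad \mathcal O(-1)\otimes\Lambda^{p-1}\mathcal Q\cong(\Lambda^{n+1-p}\mathcal Q)^*.$$
So their stable classes form a subgroup of $\tilde K(\mathbb{CP}^n)$. By induction on p, the first identity also shows that $[\Lambda^p\mathcal Q]$ is a polynomial of degree p in [𝒪(−1)] with leading coefficient ±1. The classes $[\Lambda^p\mathcal Q]$, 0 ≤ p ≤ n, are thus a basis of K(ℂPⁿ), and the subgroup is everything.

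For large k, the bundle E ⊕ ℂᵏ is therefore isomorphic to such a sum. The trace of its curvature is an invariant form, and it is exact because c₁(E) = 0. So the trace vanishes. The curvature Hamiltonians then have mean zero, and Ω is the coupling form. ∎

## 7. Proof of Theorem E

We combine Gromov's push-forward of bundles under coverings [Gr] with Babenko's method of pulling back metrics from complexes enlarged by cells of lower dimension [Ba]. Put D = 2n.

**A fixed map.** Let K₀ be a triangulation of the flat torus $T=\mathbb R^D/\mathbb Z^D$. Let K be K₀ together with the cone on its (D−2)-skeleton. Realize K in a Euclidean space with the basis vectors as vertices.

The complex K is (D−2)-connected, so the Hurewicz map $\pi_D(K)\to H_D(K;\mathbb Z)$ is onto. Hence there is a map Φ: X → K that factors through $S^D$ and satisfies Φ⁎[X] = [K₀].

Replace the barycentric coordinates of Φ by a smooth partition of unity subordinate to the sets where they are positive. This homotopes Φ to a smooth map with image in K. Since K ∖ K₀ has dimension D − 1, the differential dΦ has rank less than D outside Φ⁻¹(K₀).

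Choose an open neighbourhood O of K that retracts to K, and an open set O₀ ⊂ O that deformation retracts to K₀. Choose a smooth map τ: O₀ → T whose restriction to K₀ is homotopic to the identification K₀ = T. Put
$$V_0=\int_{\Phi^{-1}(K_0)}|(\tau\Phi)^*\mathrm{vol}_T|<\infty .$$

**The bundles.** Let E₁ → T be the pullback of 𝕊⁺ by a degree one map that collapses the complement of a ball. Let $E_k$ be its direct image under multiplication by k on T. Then $\int_T\mathrm{ch}_n(E_k)=\pm1$ and $\|R(E_k)\|\le Ck^{-2}$, with C independent of k.

The bundle E₁ is topologically trivial away from one point. So, away from one point, $E_k$ is isomorphic to the direct image of a trivial bundle. That direct image is a sum of flat line bundles on T, and hence is trivial.

Thus $E_k$ is trivial on the (D−2)-skeleton. It therefore extends over K, and then to a Hermitian bundle Ẽ on O with $\tilde E|_{O_0}\cong\tau^*E_k$. Give Ẽ a unitary connection that equals the pulled-back connection on a neighbourhood O₁ ⊂ O₀ of K₀.

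Set E = Φ\*Ẽ. Topologically it is pulled back from $S^D$, and $\int_X\mathrm{ch}_n(E)=\pm1$. So c₁(E) = 0 and cₙ(E) ≠ 0. Its rank is $2^{n-1}k^D\ge n$.

**The metrics.** Choose a smooth function χ with values in [0,1], compactly supported in O₁ and equal to 1 near K₀. Consider the nonnegative quadratic form
$$q=\chi\,\tau^*g_T+L(1-\chi)\,g_{\rm eucl}.$$
Where χ ≥ ½, the curvature of Ẽ satisfies
$$|R(\xi,\eta)|\le2Ck^{-2}\,|\xi\wedge\eta|_q .$$
For L large, the same inequality holds on the compact set K ∩ {χ ≤ ½}.

Fix a metric g₀ on X. For every s > 0, the metric g = Φ\*q + s g₀ then satisfies $\|R(E)\|_g\le2Ck^{-2}$. The form Φ\*q is degenerate outside Φ⁻¹(K₀), so vol(g) → V₀ as s → 0.

Choose s with vol(g) ≤ V₀ + 1, and rescale g to have volume v. Then
$$\|R(E)\|\le2Ck^{-2}\big((V_0+1)/v\big)^{1/n}.$$
Since V₀ does not depend on k, this is less than ε for large k. ∎

## References

[AMS] M. Abouzaid, M. McLean, I. Smith, *Complex cobordism, Hamiltonian loops and global Kuranishi charts*, arXiv:2110.14320.

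[Ba] I. Babenko, *Asymptotic invariants of smooth manifolds*, Russian Acad. Sci. Izv. Math. 41 (1993).

[BPX] S. Bai, D. Pomerleano, G. Xu, *Cohomological splitting over rationally connected bases*, arXiv:2406.00931.

[Ch] C. H. Chow, *Quantum characteristic classes, moment correspondences and the Hamiltonian groups of coadjoint orbits*, arXiv:2107.08576.

[En] M. Entov, *K-area, Hofer metric and geometry of conjugacy classes in Lie groups*, Invent. Math. 146 (2001).

[FP] W. Fulton, R. Pandharipande, *Notes on stable maps and quantum cohomology*, Proc. Sympos. Pure Math. 62, Part 2 (1997).

[Gr] M. Gromov, *Positive curvature, macroscopic dimension, spectral gaps and higher signatures*, Progr. Math. 132 (1996).

[Hi] A. Hirschi, *Properties of Gromov–Witten invariants defined via global Kuranishi charts*, preprint (2023).

[HS] A. Hirschi, M. Swaminathan, *Global Kuranishi charts and a product formula in symplectic Gromov–Witten theory*, arXiv:2212.11797.

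[LMP] F. Lalonde, D. McDuff, L. Polterovich, *Topological rigidity of Hamiltonian loops and quantum homology*, Invent. Math. 135 (1999).

[Mc] D. McDuff, *Quantum homology of fibrations over S²*, Internat. J. Math. 11 (2000); arXiv:math/9905092.

[MS] D. McDuff, D. Salamon, *J-holomorphic curves and symplectic topology*, 2nd ed., AMS, 2012.

[OSS] C. Okonek, M. Schneider, H. Spindler, *Vector bundles on complex projective spaces*, Birkhäuser, 1980.

[Po] L. Polterovich, *Gromov's K-area and symplectic rigidity*, Geom. Funct. Anal. 6 (1996).

[Re] A. Reznikov, *Characteristic classes in symplectic topology*, Selecta Math. 3 (1997).

[Sa] Y. Savelyev, *Gromov K-area and jumping curves in ℂPⁿ*, Algebr. Geom. Topol. 12 (2012), 2317–2327; arXiv:1006.4383.

[Se] P. Seidel, *π₁ of symplectic automorphism groups and invertibles in quantum homology rings*, Geom. Funct. Anal. 7 (1997).
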